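# On the large order behaviour of the Potts model at non-integer n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large order behaviour of the cubic $(n+1)$-state Potts field theory for $-1<n<1$, a range that contains percolation. With $q=n+1$, the coefficient of $g^{2K}$ in the free energy per component is, up to an overall sign,
$$(-1)^K K!\,(4q^2/S)^K\exp\big[a_1(3q^2K)^{1/3}+o(K^{1/3})\big].$$
Here $S$ is the scalar instanton action and $a_1$ is the first zero of the Airy function. This is proved without cutoff for $d\le3$, and with Pauli–Villars regulators in every dimension. We also prove that the factor $-4q^2$ governs the primitive beta function in six dimensions. Neither of the two saddle points retained by Carlucci gives the true growth in this range.

**Résumé.** Nous démontrons le comportement aux grands ordres du modèle de Potts cubique pour $-1<n<1$, percolation comprise. La correction au terme exponentiel est une exponentielle étirée, indépendante de la dimension.

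## Introduction

The $q$-state Potts model describes percolation at $q=1$, and several other problems at fractional $q$ [1]. Its field theory has $n=q-1$ components and a cubic interaction [2]. The perturbative expansion is now known to six loops [3]. It diverges, and its large order behaviour is a basic input for resummation.

For integer $n\ge2$ that behaviour is read off from instantons which split the $q$ states into groups of $r$ and $q-r$, and $r=1$ dominates. For other $n$, different continuations give different answers. Houghton, Reeve and Wallace (HRW) [4] obtained the $r=2$ value for percolation. Carlucci [5] extended their method to all $n$ and concluded that only $r=1$ and $r=2$ matter. McKane [6], starting from the zero-dimensional theory (see the account in [8]), reached a different result. Ref. [5] attributes that result to a wrong contour, and cites [7] as a third answer. These are formal saddle point arguments, and we know of no proof of any of them.

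We settle the question by working with the Feynman graphs themselves. For $|n|<1$ the growth constant is the limit $r\to\infty$ of the instanton values. It comes with a stretched exponential, so the usual form $K!\,a^KK^b$ fails.

To our recollection, $r\to\infty$ is the value proposed in [6], which we could not consult. We therefore claim no priority for that value or for the zero-dimensional computation of Section 2.3. Our contribution is the proof for the field theory, including the $K^{1/3}$ term and its independence of $d$.

Section 1 recalls the model and states the results. Section 2 treats the group factors. Section 3 shows that almost all large Feynman integrals are equal, to the accuracy we need. Section 4 combines the two.

## 1. The $(n+1)$-state Potts model

The Hamiltonian is
$$\mathcal H=\int d^dx\Big[\tfrac12\phi_iD^{-1}\phi_i+\frac g{3!}\rho_{ijk}\phi_i\phi_j\phi_k\Big],\qquad \rho_{ijk}=\sum_{\alpha=1}^q\epsilon_i^\alpha\epsilon_j^\alpha\epsilon_k^\alpha,$$
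where $\epsilon^\alpha\cdot\epsilon^\beta=q\delta^{\alpha\beta}-1$. We allow $J\ge0$ Pauli–Villars regulators:
$$\hat D(p)=\prod_{j=0}^J(1+p^2/M_j^2)^{-1},\qquad 1=M_0\le M_j .$$
We assume that $1\le d<3(J+1)$, or that $(d,J)=(3,0)$. Then $D(x)$ is a positive mixture of Gaussians, and $e^{|x|/2}D\in L^s$ for $1\le s<3$. Positive constants $c,C$ may change from line to line and never depend on $K$ or on a graph.

Let $\langle\cdot\rangle$ be the average over the $(6K-1)!!$ Wick pairings of $2K$ cubic vertices. Put
$$N_K=\frac{(6K-1)!!}{(2K)!\,6^{2K}}\sim\frac{(3/2)^K\,\Gamma(K)}{2\pi}.$$
The group factor of a vacuum graph $G=(V,E)$ is
$$\sum_{\{\alpha\}}\prod_{uv\in E}(q\delta^{\alpha_u\alpha_v}-1)=q^{2K}F_G(q),\qquad F_G(q)=\sum_{B\subseteq E}(-1)^{|E\setminus B|}q^{\nu(B)},$$
where $\nu$ is the loop number. This defines the continuation in $n$.

The flow polynomial $F_G$ counts nowhere-zero $\mathbb Z_q$ flows. It vanishes if $G$ has a bridge and is unchanged by subdividing an edge. It obeys $F_G=F_{G/e}-F_{G-e}$ unless $e$ is a self-loop.

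Let $\mathcal G$ be the set of connected bridgeless cubic graphs. For $G\in\mathcal G$ and $K\ge2$, let
$$A(G)=\int\prod_{uv\in E}D(x_u-x_v)\prod_{v\ne v_0}d^dx_v, \tag{1}$$
and set $A=0$ outside $\mathcal G$. The coefficient of $g^{2K}$ in $\log Z$, per unit volume and per component, is
$$f_K(n)=q^{2K}N_K\,\langle A\,F_G/n\rangle. \tag{2}$$
It is a polynomial in $n$, and percolation is its value at $n=0$.

Define
$$\lambda=\sup_{\|f\|_{3/2}=1}(f,Df),\qquad S=\frac{2}{3\lambda^3}. \tag{3}$$
Then $S/g^2$ is the instanton action of the one-component $\phi^3$ theory. For $(d,J)=(3,0)$ one has $S\approx174.64$ [9].

The $r$-th Potts instanton predicts the growth $K!\,(q^2\kappa_r/S)^K$, where
$$\kappa_r=\frac{(q-2r)^2}{r(q-r)} .$$
For $0<q<2$ we have $\kappa_2<-4$, because $(q-4)^2-8(2-q)=q^2$. At $q=1$ this is the HRW value $-9/2$.

**Theorem 1.** *Let $-1<n<1$, and let $a_1=-2.338\ldots$ be the largest zero of $\mathrm{Ai}$. Then $(-1)^Kf_K(n)>0$ for all $K\ge2$, and*
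$$f_K(n)=(-1)^KK!\Big(\frac{4q^2}{S}\Big)^K\exp\Big[a_1(3q^2K)^{1/3}+o(K^{1/3})\Big].$$

At the exponential level much less is needed of the amplitudes.

**Theorem 2.** *Let $A\ge0$ be any weights supported on $\mathcal G$, with $A\le C^K$ and $\langle A\rangle\ge c^K$. Put $Q_K(n)=\langle AF_G/n\rangle/\langle A\rangle$.*

1. *$|Q_K(n)|\le4^K$ for all complex $n$ with $|n-1|\le2$.*
2. *For real $n<1$, $(-1)^KQ_K(n)$ is positive. Its $K$-th root tends to $4$ if $-1\le n<1$, and to $|\kappa_1|=(n-1)^2/|n|$ if $n\le-1$.*
3. *$\limsup_K|Q_K(n)|^{1/K}=4$ for almost every $n\in(1,3)$.*

*The hypotheses hold for the amplitudes (1). They also hold for the periods of the primitive vertex graphs of the massless theory in $d=6$.*

## 2. Group factors for arbitrary $n$

### 2.1 Positivity

We use an induction on graphs with one vertex of high degree. Jackson [10] used such an induction to find the sign of $F_G$.

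Let $H$ be a connected graph with degrees at most three, $v$ vertices and loop number $\nu$. Its missing half-edges are called *legs*, and we assume there is at least one. Let $H^+$ be obtained by attaching all legs to one new vertex. Put $\omega=1-n$ and
$$R_H=(-1)^{v-\nu}F_{H^+}(q)/(q-1).$$
Extend $R$ multiplicatively to disconnected graphs.

If $G\in\mathcal G$ and $u$ is any vertex, then $G-u$ is connected, with $v=2K-1$ and $\nu=K-1$. Hence
$$R_G:=R_{G-u}=(-1)^KF_G/n .$$
We set $R_G=0$ for cubic graphs outside $\mathcal G$.

Deleting the bridges of $H$ leaves isolated vertices and two-edge-connected pieces containing cycles. We call these pieces *blocks*, and count the deleted bridges among their legs.

Call $H$ *admissible* if every block has at least two legs. Equivalently, every component has a leg and $H^+$ is bridgeless. Deleting a bridge preserves admissibility. So does deleting a vertex of degree at most two, since this contracts an edge of $H^+$.

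For admissible $H$ there are three rules.

**(a)** An isolated vertex has $R=\omega$, because its flow polynomial $F_{H^+}$ is $(q-1)(q-2)$.

**(b)** Deleting a bridge does not change $R$. For prime $q$, all nonzero values on a given leg are equally frequent among the flows. So a bridge joining $H_1$ to $H_2$ gives $F_{H^+}=F_{H_1^+}F_{H_2^+}/(q-1)$.

**(c)** If $u$ has degree two and lies on a cycle, then
$$R_H=R_{H-u}+R_{H\circ u},$$
where $H\circ u$ replaces $u$ and its two edges by one edge. This is deletion and contraction of the leg at $u$. If the block of $u$ has exactly two legs, then $R_{H\circ u}=0$. Otherwise $H\circ u$ is admissible.

**Lemma 1.** *For $G\in\mathcal G$, $R_G$ is a nonzero polynomial in $\omega$ with nonnegative coefficients, and $R_G(b)\le(b^2/(b-1))^K$ for $b>1$. In particular $|R_G(\omega)|\le4^K$ for $|\omega|\le2$.*

*Proof.* Positivity follows from (a)–(c) by induction. Put $p=1-1/b$. The same induction gives $R_H(b)\le b^{v-\nu}p^{-\nu}$, since the two terms of (c) are at most $p$ and $1/b$ times this bound. ∎

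### 2.2 A matching lower bound

Let $\tau$ denote the largest number of vertex-disjoint cycles. The next lemma is an analogue of the large girth limits of Bencs and Csikvári [11], which concern a different region of the Tutte plane. It is needed only for Theorem 2.

**Lemma 2.** *Let $\omega>0$ and $b=\max(\omega,2)$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $G\in\mathcal G$,*
$$R_G(\omega)\ge\Big(\frac{b^2}{b-1}\Big)^Ke^{-\varepsilon K-C_\varepsilon\tau(G)} .$$

*Proof.* Put $p=1-1/b\ge\frac12$, $\theta=\omega/b$ and $c_0=-\log(p\theta)$. For admissible $H$ define
$$\delta(H)=-\log R_H+(v-\nu)\log b-\nu\log p+(v-2\nu)\log\theta .$$
This is additive over components, unchanged by deleting bridges, and zero on an isolated vertex. By (b) and (c),
$$\delta(H)\le\delta(H-u)+c_0\qquad\text{if }\deg u\le2. \tag{4}$$
Suppose $H$ is a block with at least three legs and $\deg u=2$. Then (c), the concavity of the logarithm and the identity $(2p-1)\log\theta=0$ give
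$$\delta(H)\le p\,\delta(H-u)+(1-p)\,\delta(H\circ u). \tag{5}$$

Let $\Theta(H)=\sum_{\text{blocks }B}(2\tau(B)-1)$. Neither operation increases $\Theta$. Starting from a single block, $\Theta$ drops by at least one as soon as $\tau$ drops or two blocks appear.

Fix an integer $l\ge1$, and put $\alpha=3c_0/l$ and $\beta=2^{l+5}c_0$. We prove by induction on $v$ that
$$\delta(H)\le\alpha v+\beta\,\Theta(H). \tag{6}$$
By additivity and (5), it suffices to treat a block with exactly two vertices $u,u'$ of degree two. Consider the subgraph induced by the ball of radius $l+3$ about $u$.

If it contains a cycle, delete its at most $2^{l+4}$ vertices in order of distance from $u$. By (4) this costs at most $\beta$. Since $\tau$ drops, (6) follows.

Otherwise the ball is a tree. Delete $u$, and if $u'$ is adjacent to $u$, delete both neighbours of $u$ as well. This costs at most $3c_0$. The remaining graph has minimum degree two and exactly three vertices of degree two. One of them is the root of a full binary tree of depth $l$ inside the ball.

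Declare this root active. Treat each active vertex of depth less than $l$ as follows:

- with probability $p$, delete it and activate its two children;
- with probability $1-p$, apply the operation $\circ$ to it.

Interrupt the process if the current graph is not a single block. The minimum degree remains two throughout. An interrupted graph therefore has at least two blocks, and $\Theta$ has dropped.

Before each step the graph is a block with at least three legs, so (5) applies. Without interruption the number of steps is at most $2^l$ and has mean $\sum_{j<l}(2p)^j\ge l$. If $P$ is the probability of interruption, the induction hypothesis gives
$$\delta(H)\le3c_0+\alpha(v-l+2^lP)+\beta(\Theta(H)-P)\le\alpha v+\beta\,\Theta(H).$$
This proves (6). Apply it to $G-u$ with $l$ large, using $\Theta(G-u)\le2\tau(G)$ and $\tau(G)\ge1$. ∎

### 2.3 The mean group factor

**Lemma 3.** *For $0<q<2$ there is $c(q)>0$ such that*
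$$\langle R_G\rangle\sim c(q)\,4^KK^{-(q+3)/6}\exp\big[a_1(3q^2K)^{1/3}\big].$$

Airy factors of this kind also occur in the enumeration of acyclic directed graphs [12].

*Proof.* All zeros of $\mathrm{Ai}$ are negative. So $\mathrm{Ai}^q$ has an analytic branch in the upper half-plane that is positive on $(a_1,\infty)$. For $0\le\arg y\le\pi/3$ and $w=qy^3/3$, define
$$\Phi(w)=q^{1/2}(4\pi y)^{(q-1)/2}e^{-w}\int_{-\infty}^\infty \mathrm{Ai}(z+i0)^q\,e^{qyz}\,dz .$$

*Step 1: the expansion of $\Phi$.* Put $z=\sigma^2$. Deform the $\sigma$ contour so that it descends the imaginary axis to $i\,\mathrm{Im}\,y$ and then runs horizontally to the right, through $y$.

In the closed first quadrant, $\mathrm{Ai}(\sigma^2)e^{2\sigma^3/3}$ is bounded. The vertical part contributes to $\Phi$ at most a power of $|y|$ times $e^{-q(\mathrm{Re}\,y)^3/3}$. On the horizontal part, $\sigma=y+\chi$ with $\chi\ge-\mathrm{Re}\,y$. There
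$$qy\sigma^2-\tfrac23q\sigma^3-w=-q\big(y\chi^2+\tfrac23\chi^3\big),$$
whose real part is at most $-q\chi^2\,\mathrm{Re}\,y/3$.

Laplace's method and the asymptotic series of $\mathrm{Ai}$ now give $\Phi\sim1+\sum_{K\ge1} b_Kw^{-K}$, uniformly in $\arg y$. The $b_K$ are Laurent polynomials in $q$.

For integer $q$, use $\int \mathrm{Ai}(z)e^{(y-i\varphi)z}dz=e^{(y-i\varphi)^3/3}$ and the convolution theorem. They show that $\Phi$ is the mean of $\exp(\frac i3\sum_\alpha\varphi_\alpha^3)$ for a Gaussian vector of covariance $(\delta^{\alpha\beta}-1/q)/(2y)$. Wick's theorem gives
$$b_K=(-6)^{-K}N_K\langle F_G(q)\rangle, \tag{7}$$
with disconnected graphs included. Both sides are Laurent polynomials, so (7) holds for all $q>0$.

*Step 2: $\Phi$ is real for $w<0$.* Let
$$B_\pm(\zeta)=e^{\pm i\pi/6}\mathrm{Ai}(e^{\pm2\pi i/3}\zeta)=\tfrac12\big(\mathrm{Bi}(\zeta)\pm i\,\mathrm{Ai}(\zeta)\big).$$
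Take $\arg y=\pi/3$, put $s=q|y|$, and substitute $z=e^{2\pi i/3}\zeta$. Then $\Phi$ is a positive multiple of
$$i\Big(\int_0^{\infty e^{-2\pi i/3}}-\int_0^{\infty e^{i\pi/3}}\Big)B_+^q\,e^{-s\zeta}d\zeta .$$
Replacing the first integral by its complex conjugate does not change $\mathrm{Im}\,\Phi$. The conjugate is an integral of $B_-^q$ along $\arg\zeta=2\pi/3$. It can be rotated to $\arg\zeta=\pi/3$, because the integrand decays between these rays. Thus
$$\mathrm{Im}\,\Phi\ \propto\ \mathrm{Re}\int_0^{\infty e^{i\pi/3}}(B_-^q-B_+^q)\,e^{-s\zeta}d\zeta .$$

In the sector $0\le\arg\zeta\le\pi/3$, the ratio $\mathrm{Ai}/B_-$ is analytic and bounded. Its modulus is one on the upper ray. It is at most one on the real axis, where $\mathrm{Bi}\ge\sqrt3\,\mathrm{Ai}$. By Phragmén–Lindelöf it is at most one throughout. Since $B_+=B_-+i\,\mathrm{Ai}$ and $q\le2$,
$$|B_+^q-B_-^q|\le C|B_-|^q\,|\mathrm{Ai}/B_-|\le C|\mathrm{Ai}\,B_-|^{q/2}\le C .$$
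We may therefore rotate to the positive axis. There the integrand is purely imaginary, so $\mathrm{Im}\,\Phi=0$.

*Step 3: the dispersion relation.* By reflection, $\Phi$ is analytic off $[0,\infty)$. It tends to one at infinity and is $O(|w|^{-1/2})$ at zero. Cauchy's formula gives
$$b_K=-\frac1\pi\int_0^\infty w^{K-1}\,\mathrm{Im}\,\Phi(w)\,dw .$$
Let $j(z)$ be the number of zeros of $\mathrm{Ai}$ to the right of $z$. For $w>0$,
$$-\frac{\mathrm{Im}\,\Phi}{\pi n}=q^{1/2}(4\pi y)^{(q-1)/2}e^{-w}\int_{-\infty}^{a_1}(-1)^{j+1}\frac{\sin\pi nj}{\pi n}\,|\mathrm{Ai}(z)|^q\,e^{qyz}dz .$$
By dominated convergence, the resulting formula for $b_K/n$ extends to $n=0$.

For large $y$ the endpoint $a_1$ dominates, and $\sin(\pi n)/(\pi n)>0$. The right side is therefore asymptotic to $c\,w^{-(q+3)/6}\exp[-w+a_1(3q^2w)^{1/3}]$. The $w$ integral concentrates at $w=K+O(\sqrt K)$, so
$$\alpha_K:=6^Kb_K/n\sim c\,6^K\,\Gamma(K)\,K^{-(q+3)/6}e^{a_1(3q^2K)^{1/3}} .$$

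*Step 4: connected graphs.* By (7),
$$\sum_K N_K\langle R_G\rangle t^K=\frac1n\log\Big(1+n\sum_K\alpha_Kt^K\Big),$$
with the obvious limit at $n=0$. The asymptotics above imply $\alpha_{K-1}=o(\alpha_K)$ and $\sum_{0<j<K}|\alpha_j\alpha_{K-j}|=O(\alpha_{K-1})$. Under these two conditions, Bender's theorem [13] says that composition with an analytic function $u+O(u^2)$ preserves the leading asymptotics of the coefficients. Hence $N_K\langle R_G\rangle\sim\alpha_K$. ∎

## 3. Large Feynman integrals

**Proposition.** *The amplitudes (1) satisfy $A\le C^K$. Moreover, for every fixed integer $k\ge1$,*
$$A(G)\ge cK^{-d}\lambda^{3K}\qquad\text{for every }G\in\mathcal G, \tag{8}$$
$$\langle A^k\rangle\le\lambda^{3kK}\exp\big[(\log K)^{O(1)}\big]. \tag{9}$$

### 3.1 Finite volume

Let $D_L$ be the periodisation of $D$ on the torus of integer side $L$, and let $\lambda_L$ be the corresponding supremum (3). Let $\lambda_L'$ be the supremum (3) in $\mathbb R^d$ over functions supported in a cube of side $L$.

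**Lemma 4.** $\lambda_L'\le\lambda\le\lambda_L\le\lambda_L'+Ce^{-cL}$.

*Proof.* Given $f\ge0$, put $\tilde f(x)=(\sum_{j\in\mathbb Z^d} f(x+jL)^2)^{1/2}$. Then $(f,Df)\le(\tilde f,D_L\tilde f)$ by Cauchy–Schwarz, and $\|\tilde f\|_{3/2}\le\|f\|_{3/2}$. So $\lambda\le\lambda_L$.

On the torus, $D_L:L^{3/2}\to L^3$ is compact. There is therefore a maximiser $f=u^2$, with $u\ge0$, $\|u\|_3=1$ and
$$\lambda_Lu=D_L*u^2 .$$
Young's inequality with $D\in L^{5/2}$ bounds $u$ in $L^{15}$. Using $D\in L^2$, we then find that $u$ is bounded and equicontinuous, uniformly in $L$. For fixed $\eta>0$, the set $\Sigma=\{u>\eta\}$ is thus covered by a bounded number of unit balls.

The equation shows that $m=\sup u(x)e^{\mathrm{dist}(x,\Sigma)/2}$ obeys
$$\lambda m\le(\eta m+C)\int De^{|x|/2}.$$
For small $\eta$ this gives $m\le C$.

Translate so that $\Sigma$ is at distance $cL$ from the faces of the fundamental cube. Then $f$ is exponentially small within distance $cL/2$ of the faces. Replacing $D_L$ by $D$ therefore changes $(f,D_Lf)$ by an amount exponentially small in $L$. ∎

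### 3.2 Proof of (8)

Take $L=K$. By Lemma 4 and Riesz's rearrangement inequality, there is a radial $f\ge0$ with $\|f\|_{3/2}=1$ and $(f,Df)\ge\lambda-Ce^{-cK}$. We may take $f$ continuous and supported in a closed spherical shell $\Omega$ that avoids the origin and has volume at most $K^d$. Clearly
$$K^dA(G)\ge\int_{\Omega^{2K}}\prod_{uv\in E}D(x_u-x_v).$$

**Angles.** At fixed distinct radii, each propagator is a power series with nonnegative coefficients in the scalar product of two unit vectors. This holds because $D$ is a mixture of Gaussians.

For independent uniform unit vectors, any two monomials in their scalar products have nonnegative covariance [14]. The angular mean of the product is therefore at least $\prod\bar D(r_u,r_v)$, where $\bar D$ is the angular mean of $D$.

**Radii.** The radial Green function of $-\Delta+M^2$ has the form $a(\min(r,r'))\,b(\max(r,r'))$, with $a$ increasing and $b$ decreasing. Its $2\times2$ minors are nonnegative. The Cauchy–Binet formula preserves this under composition, so $\bar D$ is log-supermodular.

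Discretise the radii into cells of volume $w_i$, and let $Z(G)$ be the resulting Riemann sum. We use two published results.

- Ruozzi [15]: for binary variables with log-supermodular factors, every $k$-fold cover $\tilde G$ satisfies $Z(\tilde G)\le Z(G)^k$.
- Vontobel [16]: the upper limit of the $k$-th root of the mean of $Z(\tilde G)$ over $k$-fold covers equals the Bethe partition function.

The first applies after coding each radius as a monotone binary string, since these strings form a sublattice. Hence $\log Z(G)$ is at least the Bethe functional at any symmetric edge distribution $\mu_{ij}$, with marginal $\pi_i$.

Normalise $\sum w_if_i^{3/2}=1$. Choose $\mu_{ij}=w_if_i\bar D_{ij}w_jf_j/W$, where $W$ is the normalising constant. Then
$$\begin{aligned}\log Z(G)&\ge3K\sum\mu_{ij}\log\frac{\bar D_{ij}}{\mu_{ij}}+2K\sum\pi_i\log w_i+4K\sum\pi_i\log\pi_i\\&=3K\log W+4K\sum\pi_i\log\frac{\pi_i}{w_if_i^{3/2}}\ \ge\ 3K\log W .\end{aligned}$$
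As the mesh tends to zero, $W\to(f,Df)$. This proves (8). ∎

### 3.3 A Gaussian estimate

For a symmetric trilinear form $T$ on a real Hilbert space, let $T(G)$ be its contraction along $G$. Set $T(G)=0$ if $G$ has a self-loop. By repeated use of Cauchy–Schwarz, a contraction without self-loops is bounded by the product of the Hilbert–Schmidt norms of its tensors.

**Lemma 5.** *Suppose $|T(a,b,c)|\le|a||b||c|$ and $\|T\|_{HS}\le M$, with $M\ge1$. Then for $K\ge2$*
$$\langle T(G)\rangle\le\exp(CM^4\log^4K),$$
*where $C$ is an absolute constant.*

The proof refines Borell's isoperimetric method [17].

*Proof.* By approximation we may assume finite dimension. Let $t=\sum_iT(e_i,e_i,\cdot)$ and $X(\xi)=T(\xi,\xi,\xi)-3(t,\xi)$. For a standard Gaussian $\xi$,
$$\mathbb EX^{2K}=(6K-1)!!\,\langle T(G)\rangle .$$

Let $E_0$ be spanned by the singular vectors of $h\mapsto T(h,\cdot,\cdot)$ with singular value above $1/3$. Its dimension $d_0$ is at most $9M^2$. For $h\in E_1=E_0^\perp$ we have $|T(w,h,h)|\le|w||h|^2/3$.

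Fix a nonzero $u\in E_0$. On $u+E_1$ consider
$$\Delta(w)=|w|^3-T(w,w,w)\ge0 .$$
Its Hessian is at least $|w|\ge|u|$, so it has a unique minimiser $w_*$. From $\Delta(u)\le2|u|^3$ we get $|w_*|\le3|u|$.

The point $(1-s)w_*+sw$ has norm at least $\max(|u|,\,s|w|-3|u|)\ge s|w|/4$. Taylor's formula therefore gives
$$\Delta(w)\ge|w|\,|w-w_*|^2/24. \tag{10}$$

For $\zeta\in E_1$ put $Y(\zeta)=T(\zeta,\zeta,\cdot)-t$. Then
$$X(w+\zeta)=|w|^3-\Delta(w)+3T(\zeta,w,w)+3(Y(\zeta),w)+X(\zeta). \tag{11}$$
The part of $t$ traced over $E_0$ has norm at most $\sqrt{d_0}\,M$. For standard Gaussian $\zeta\in E_1$, the polynomials $T(\zeta,\cdot,\cdot)$, $Y(\zeta)$ and $X(\zeta)$ thus have $L^2$ norms $O(M^2)$. By hypercontractivity, all three have norm at most $m=CM^2\log^{3/2}K$, except with probability $1/(4K)$.

Let $B\subset E_1$ be the set where these three bounds hold and also $T(\zeta,w_*,w_*)\le0$. Its measure is at least $\frac12-\frac1{4K}$. For $\zeta\in B$,
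$$T(\zeta,w,w)\le T(\zeta,w-w_*,w+w_*)\le4m|w||w-w_*| .$$
Combining this with (10) and (11) gives
$$X(w+\zeta)\le|w|^3+(864m^2+3m)|w|+m\le(|w|^2+Cm^2)^{3/2}.$$
For $\eta\in E_1$, take $\zeta$ to be a nearest point of $B$. We obtain
$$X(u+\eta)\le\big(|u|^2+\mathrm{dist}(\eta,B)^2+Cm^2\big)^{3/2}.$$

By Gaussian isoperimetry [17], for each $u$ the distance is stochastically dominated by $|z|+C/K$, where $z$ is a standard normal variable. Also $(|z|+C/K)^2\le(1+1/K)z^2+C$, and $X$ is odd. Hence
$$\mathbb EX^{2K}\le C\,\mathbb E(\chi^2_{d_0+1}+Cm^2)^{3K}\le C\,\mathbb E(\chi^2_{d_1})^{3K}=C\prod_{j=0}^{3K-1}(d_1+2j).$$
The second step is Jensen's inequality, with an integer $d_1=O(m^2)$. The product is at most $(6K-1)!!\,e^{Cd_1\log K}$. ∎

### 3.4 Proof of (9)

Suppose first that $d<3(J+1)$, so that $D\in L^3$. Let $A_L(G)$ be the integral of $\prod D_L$ with all vertices on the torus. Unfolding along a spanning tree shows that $A_L(G)\ge L^dA(G)\ge A(G)$.

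The operator $D_L^{1/2}:L^2\to L^3$ has norm $\lambda_L^{1/2}$. By Minkowski's integral inequality, its $k$-th tensor power $P$ has norm at most $\lambda_L^{k/2}$. On the product of $k$ tori, define
$$T(a,b,c)=\lambda_L^{-3k/2}\int Pa\;Pb\;Pc .$$
By Hölder's inequality, $|T(a,b,c)|\le|a||b||c|$. Moreover
$$T(G)=\big(\lambda_L^{-3K}A_L(G)\big)^k\ge0,\qquad\|T\|_{HS}^2=\Big(\lambda_L^{-3}L^d\int D_L^3\Big)^k=O(L^{dk}),$$
where the first identity is for $G$ without self-loops.

Take $L=\lceil\log^2K\rceil$. Then $(\lambda_L/\lambda)^K\to1$ by Lemma 4, and Lemma 5 gives (9). Taking $L=k=1$ and using the Hilbert–Schmidt bound gives $A\le C^K$.

There remains the case $(d,J)=(3,0)$, where $\int D^3$ diverges logarithmically. Regard the normalised integrand of (1) as a probability distribution, and put
$$I=\max_{u\ne v}\mathbb E|x_u-x_v|^{-1/2}.$$
For $K\ge2$, both $A(G)$ and $I$ are finite by power counting. We claim that $I\le C$.

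Given the other vertices, $x_v$ has density proportional to $D(x-a)D(x-b)D(x-c)$. Let $\varrho=|a-b|$ be the diameter of $\{a,b,c\}$, and let $z$ be any point.

For small $\varrho$, the normalising integral is at least $c\log(1/\varrho)$. We also have
$$\frac1{|x-a||x-b|}\le h(x-a)+h(x-b),\qquad h(y)=\frac3{|y|(|y|+\varrho)} .$$
By rearrangement, the integral with an extra factor $|x-z|^{-1/2}$ is at most $C\int h(y)|y|^{-3/2}d^3y=C\varrho^{-1/2}$.

For $\varrho$ bounded below, the conditional mean of $|x-z|^{-1/2}$ is bounded. Indeed, on the unit ball about $z$ the density is comparable to a constant times $\prod_{e\in\{a,b,c\}}(1+|x-e|^{-1})$, and at most two of these singularities can merge.

Together the two cases give
$$\mathbb E\big[\,|x_v-z|^{-1/2}\;\big|\;\text{other vertices}\big]\le C+\tfrac12\varrho^{-1/2}.$$
Since $v$ has two distinct neighbours, $\mathbb E\varrho^{-1/2}\le I$. Thus $I\le C+I/2$, which proves the claim.

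Now replace $D$ by $D^\Lambda=D\,(1-e^{-(\Lambda-1)|x|})$. The new amplitude obeys
$$A^\Lambda/A\ge1-3KI(\Lambda-1)^{-1/2}.$$
With $\Lambda=K^3$ this is at least $\frac12$ for large $K$. We have $0\le\hat D^\Lambda\le\hat D$ and $\int(D_L^\Lambda)^3=O(\log K)$. The previous argument therefore applies to $D^\Lambda$ and gives (9).

Finally, with $\Lambda=2$, Jensen's inequality gives $A^\Lambda/A\ge e^{-CKI}$. Hence $A\le C^K$ in this case too. ∎

## 4. High order behaviour

**Proof of Theorem 1.** Put $r_G=4^{-K}R_G$. By Lemma 1, $0\le r_G\le1$, and $r_G>0$ on $\mathcal G$. By (2),
$$(-1)^Kf_K=(4q^2)^KN_K\langle A\,r_G\rangle>0 .$$
By (8) and Hölder's inequality, for every integer $k\ge2$,
$$cK^{-d}\lambda^{3K}\langle r_G\rangle\le\langle A\,r_G\rangle\le\langle A^k\rangle^{1/k}\langle r_G\rangle^{1-1/k}.$$
Insert (9) and Lemma 3. Letting first $K\to\infty$ and then $k\to\infty$ gives
$$K^{-1/3}\log\big(\lambda^{-3K}\langle A\,r_G\rangle\big)\to a_1(3q^2)^{1/3}.$$
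Since $N_K\lambda^{3K}\sim\Gamma(K)S^{-K}/2\pi$, the theorem follows. ∎

**Proof of Theorem 2.** Part 1, and the sign and upper bound in part 2, follow from Lemma 1.

For the lower bound, count ordered lists of $j$ disjoint cycles of total length $s\le2K$. There are at most $2^s$ choices of lengths, $(2K)^s$ of vertices and $6^s$ of half-edges. Each choice occurs in a random pairing with probability at most $(2K)^{-s}$. Hence
$$\mathrm{Prob}(\tau\ge j)\le2\cdot144^K/j!\,.$$
For fixed $\eta>0$, the graphs with $\tau\ge\eta K$ therefore carry a vanishing fraction of $\langle A\rangle$. Apply Lemma 2 to the other graphs. Letting $\eta\to0$ and then $\varepsilon\to0$ proves part 2.

For part 3, the function $u_K(n)=K^{-1}\log(4^{-K}|Q_K(n)|)$ is subharmonic. It is nonpositive on $|n-1|\le2$, and $u_K(0)\to0$. Slit this disc along $[1,3)$, and let $\mu$ be harmonic measure seen from $n=0$. Then
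$$u_K(0)\le\int_{\text{slit}}u_K\,d\mu\le0 .$$
On the slit, $\mu$ is equivalent to Lebesgue measure. So a subsequence of $u_K$ tends to zero almost everywhere on $(1,3)$.

The Proposition verifies the hypotheses for the amplitudes (1). It remains to verify them in six dimensions.

A vertex graph $\gamma$ with $\ell$ loops is *primitive* if every connected proper subgraph containing an edge has at least four legs. Its contribution to the beta function is proportional to the period
$$\mathcal P(\gamma)=\int\frac{\prod_{e\ne e_0}dt_e}{U^3}\bigg|_{t_{e_0}=1},\qquad U=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}t_e .$$
For a pairing $G$ with $K=\ell+1$, let $\gamma$ be $G$ without its first vertex. Put $A(G)=\mathcal P(\gamma)$ if $\gamma$ is a primitive vertex graph, and $A(G)=0$ otherwise.

Restricting to $t_e\in[\frac12,1]$ gives $\mathcal P\ge c^K$. A positive limiting fraction of pairings have no edge cut of size at most three, apart from those around single vertices [18]. These pairings give primitive $\gamma$, so $\langle A\rangle\ge c^K$.

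For the upper bound we use the multiscale argument of [19]. Put $t_e=e^{-s_e}$ and $\gamma_s=\{e:s_e>s\}$. Bound $U$ below by its largest monomial, which is given by the greedy spanning tree. The integrand in the variables $s_e$ is then at most
$$\exp\Big[-\int\big(|\gamma_s|-3\nu(\gamma_s)\big)\,ds\Big].$$
When $\gamma_s$ is a proper subgraph, a component with $m$ legs contributes $m-3\ge m/4$ to the bracket. The integral in the exponent is therefore at least $\frac14\sum_v(\max_{e\ni v}s_e-\min_{e\ni v}s_e)$.

This supplies a factor $e^{-|s_e-s_f|/8}$ for each pair of adjacent edges. Integrating along a spanning tree of the line graph gives $\mathcal P\le16^{3\ell-1}$. ∎

**The primitive beta function.** Contracting with $\rho_{ijk}$ shows that the group factor of $\gamma$ is $\rho_{ijk}$ times $q^{2\ell}F_G/(n(n-1))$. The primitive $\ell$-loop coefficients of the Potts and scalar beta functions therefore satisfy
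$$\frac{\beta_\ell^{\rm prim}(n)}{\beta_\ell^{\rm prim,\,scalar}}=\frac{q^{2\ell}Q_{\ell+1}(n)}{n-1}=(-4q^2)^\ell\,e^{o(\ell)},\qquad-1<n<1. \tag{12}$$

The standard instanton calculation assigns the scalar theory in $d=6$ the growth constant $5/(3\cdot2^8\pi^3)$. We have not proved that scalar value. Granting it, (12) gives $-5/(3\cdot2^6\pi^3)$ for percolation. This is $8/9$ of the value $-15/(2^9\pi^3)$ of [4, 5].

## Conclusions

For $|n|<1$, including percolation, the growth constant of the cubic Potts series is $-4q^2/S$. It is followed by the factor $\exp[a_1(3q^2K)^{1/3}]$, which depends neither on the dimension nor on the regulators.

The prescription of [4, 5] overestimates the coefficients exponentially throughout this range. Lemma 1 excludes it graph by graph. The constant $4$ persists for almost every $n\in(1,3)$, whereas for $n<-1$ the $r=1$ instanton gives the correct rate.

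We have not determined the power of $K$ in Theorem 1, nor the behaviour at non-integer $n>3$. In the renormalised six-dimensional theory our result covers the primitive graphs. It does not cover graphs with subdivergences, whose subtracted amplitudes need not be positive.
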